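# Purchasing Private Data: Sharp Impossibility and Instance-Optimal Mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nissim, Vadhan and Xiao proved two main theorems on buying data from people whose privacy valuations are unbounded and sensitive: an impossibility theorem, and a mechanism for monotonic valuations. We strengthen both.

We extend the impossibility theorem to Bayesian incentives, weaker observers and arbitrary neighbor relations, and find its exact threshold. For monotonic valuations, we give a prior-free mechanism whose error is within a constant factor of the instance optimum. The previous mechanism loses a factor $\Omega(\sqrt n)$, whatever its parameter. Our mechanism caps each payment in expectation. If payments are observable and must always lie between zero and the cap, we show that the best possible factor is $\Theta(\log\log n)$.

## 1. Model and previous results

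We use the model of Nissim, Vadhan and Xiao [NVX]. There are $n$ players. Player $i$ has a type $(b_i,v_i)\in T=\{0,1\}\times[0,\infty)$. She can misreport her privacy valuation $v_i$, but not her bit $b_i$. We call her a *0-player* or a *1-player* according to her bit.

A mechanism pays the players and publishes an integer estimate $S$ of $N=\sum_i b_i$. Utility is expected payment minus expected privacy loss. The mechanism is *individually rational* (IR) if truthful reporting always gives nonnegative utility.

Outcome distributions are discrete, and $\Delta$ denotes total variation distance. The law $\mathrm{Geom}(\gamma)$ on $\mathbb Z$ has mass proportional to $e^{-\gamma|z|}$. It satisfies $\Pr[|Z|>z]\le 2e^{-\gamma z}$. All implied constants are absolute.

### The impossibility theorem

Call a mechanism *nontrivial* if $\Pr[|S-N|<n/2]\ge 2/3$ both when all types are $(0,0)$ and when all types are $(1,0)$. The following result strengthened a theorem of Ghosh and Roth [GR].

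**Theorem A** [NVX, §3]. *Suppose that losses are nonnegative, and that the loss of a player with valuation 0 does not depend on her report. Suppose also that, for fixed $b$ and $v_{-i}$, player $i$'s loss exceeds any given bound for all large $v_i$ at which some change of her type moves the law of $S$ by at least $\delta$.*

*If $\delta\le 1/(6n)$, then no nontrivial mechanism is IR, is truthful for players with valuation 0, and has finite payments when all valuations are 0.*

That paper shows that the bound on $\delta$ is tight up to a constant factor.

### The mechanism for monotonic valuations

Types $(0,v)$ and $(1,v')$ are *related*, written $\sim$, if $v\le v'$. The observer of player $i$ sees the *view* $(S,p_{-i})$, consisting of the estimate and the other players' payments.

Fix the other reports, and let $R_t$ be the law of the view when $i$'s reported type is $t$. Let $\lambda(t,v',o)$ be her loss when her true type is $t=(b,v)$, her report is $v'$, and the view is $o$. The loss is *admissible* if:

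- **(A1)** $|\lambda(t,v',o)|\le v\,\sup_{t'\sim t}\big|\ln (R_t(o)/R_{t'}(o))\big|$.
- **(A2)** If $R_{(b,v')}=R_t$, then $\lambda(t,v',\cdot)=\lambda(t,v,\cdot)$.

These are the two assumptions of [NVX, §4]. We have added an absolute value around the logarithm, which only enlarges the class.

Let $B$ be the budget, and put
$$P=B/n,\qquad h(\tau)=\#\{i:b_i=1,\ v_i>\tau\}.$$

**Theorem B** [NVX, §4.2]. *Fix $\varepsilon>0$ and let $\tau_0=P/(2\varepsilon)$. There is an $\varepsilon$-differentially private mechanism with payments in $[0,P]$ that, for all admissible losses, is IR and is truthful for valuations at most $\tau_0$. With probability at least $1-\beta$,*
$$|S-N|\le h(\tau_0)+\varepsilon^{-1}\ln(2/\beta).$$
*A variant whose payments depend on the bits is also truthful for all 0-players.*

The designer must guess $\tau_0$ in advance. In [NVX, §5.2] the authors ask whether this accuracy can be improved, and prove a lower bound that they describe as loose.

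### Other work

I know of no later improvement of Theorem A or B in this model. Fleischer and Lyu [FL] assume known priors and use a different notion of privacy loss. Ligett and Roth [LR] search for a price adaptively, but do not obtain IR for all players. Recent work on heterogeneous privacy [CC, C+, Lim] treats privacy demands as given, without payments or incentives.

## 2. New results

### 2.1 A sharp Bayesian impossibility theorem

Let $\mathrm{Nb}(t)\subseteq T$ be an arbitrary set of types from which type $t$ wishes to be indistinguishable. Let $\Gamma_V$ be the undirected graph on $T$ that joins each $t$ of valuation at least $V$ to all of $\mathrm{Nb}(t)$. For $b\in\{0,1\}$, let $\mu_b$ be a distribution on a set $T_b$ of types with bit $b$. Define
$$d=\sup\{\mathrm{dist}_{\Gamma_V}(t_0,t_1):V>0,\ t_0\in T_0,\ t_1\in T_1\}.$$
Unrestricted neighbors, as in Theorem A, give $d=2$. If the neighbors are the types with the opposite bit, then $d=3$. The relation $\sim$ gives $d=\infty$.

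Fix $p\in(0,1)$. Draw the players other than $i$ independently from $(1-p)\mu_0+p\mu_1$, and let them report truthfully. Let $Q_i(t)$, $\mathrm{Pay}_i(t)$ and $\mathrm{Loss}_i(t)$ be the law of $S$, the payment and the loss when $i$ truthfully reports $t$. All three are *averaged over the other players*. Say that **Condition($p$)** holds if, for every $i$:

- **(a)** For every $\ell$ there is a $V$ such that $\mathrm{Loss}_i(t)>\ell$ whenever $t$ has valuation at least $V$ and $\Delta(Q_i(t),Q_i(t'))\ge\delta$ for some $t'\in\mathrm{Nb}(t)$.
- **(b)** $\sup_t(\mathrm{Loss}_i(t)-\mathrm{Pay}_i(t))<\infty$.
- **(c)** The types $(0,0)$ and $(1,0)$ have finite payments, finite losses that do not depend on their reports, and bounded gains from misreporting.

So the observer need not know the other players' data. Moreover, IR and truthfulness need hold only on average, and only up to an arbitrary finite slack.

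**Theorem 1.**

1. *If Condition($p$) holds for all $p\in(0,1)$, then the laws of $S$ under $\mu_0^n$ and $\mu_1^n$ are at distance less than $nd\delta$.*
2. *Let $T_b=\{(b,0)\}$. There exist a nontrivial mechanism and losses satisfying Condition($p$) for all $p$ if and only if $\delta>1/(3nd)$.*
3. *If only Condition($1/2$) is assumed, then under that prior*
$$\mathbb E(S-N)^2\ge \frac n4\Big(1-(3d^2\delta^2n)^{1/3}\Big).$$

Theorem A follows from the case $d=2$ of part 2, and its constant $1/6$ turns out to be exact. By part 3, if $d$ is fixed and $\delta=o(1/\sqrt n)$, then even a mechanism designed for the known prior is asymptotically no better than guessing $n/2$. This order of $\delta$ is also sharp.

### 2.2 Optimal mechanisms for monotonic valuations

Fix $\tau_0\ge P$, which corresponds to $\varepsilon\le 1/2$ in Theorem B. The choice $\tau_0=P$ needs no knowledge of the population. Our benchmark is the guarantee of Theorem B at the best threshold in hindsight:
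$$H=\min_{\tau\ge\tau_0}\big(h(\tau)+\tau/P\big).$$

Call a mechanism *sound* if the following hold for all admissible losses and all reports of the other players:

- It is IR for every player.
- No player, whatever her valuation, gains by overbidding.
- It is truthful for all 0-players and for all valuations at most $\tau_0$.

The second property is a form of one-sided truthfulness (cf. [LR]). We state accuracy in terms of the reported profile. Underbidding can only decrease $h$ and $H$, so the bounds hold for the true profile whenever nobody overbids.

**Theorem 2.** *There is a sound mechanism whose payments are nonnegative and have expectation at most $P$ per player, with the following properties on every profile.*

1. *For every $\beta\in(0,1)$, with probability at least $1-\beta$,*
$$|S-N|\le\min\{O(H),\ h(\tau_0)+O(\tau_0/P)\}+50\ln(2/\beta).$$
2. *It is truthful for all but $O(H)$ players.*

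*If the observer sees only $S$, the payments can be made deterministic and in $[0,P]$.*

Thus one mechanism matches Theorem B at all thresholds at once, up to a constant factor. It also replaces $\varepsilon^{-1}\log(1/\beta)$ by $O(\varepsilon^{-1}+\log(1/\beta))$.

**Theorem 3.** *For every $\beta\in(0,1/2]$ there is a sound, $P/(2\tau_0)$-differentially private mechanism whose payments always lie in $[0,P]$ and which, with probability at least $1-\beta$, satisfies*
$$|S-N|\le h(\tau)+O\Big(\frac{\tau}{P}\Big(\ln\frac1\beta+\ln\ln\frac{16\tau}{\tau_0}\Big)\Big)\qquad\text{for all }\tau\ge\tau_0 .$$

The single case $\tau=\tau_0$ recovers the variant in Theorem B, up to the constant in the noise term. Both new mechanisms are optimal.

**Theorem 4.** *Let $\tau_0=P$, and consider a mechanism that is IR for all admissible losses.*

1. *Suppose expected payments are at most $P$. For every profile $x$ with $H(x)\ge8$, one can replace $\lfloor H(x)/8\rfloor$ types by $(0,0)$ to get a profile $x'$ with $H(x')\le H(x)$ such that, on $x$ or on $x'$, the error is at least $H(x)/32$ with probability at least $3/8$.*
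2. *Suppose payments always lie in $[0,P]$, the view is $(S,p_{-i})$, and overbidding never helps under any admissible loss. If $|S-N|\le\rho H$ with probability at least $2/3$ on every profile, then $\rho=\Omega(\log\log n)$.*

For comparison, run the mechanism of Theorem B with any fixed threshold $\tau$. When all types are $(0,0)$, we have $H=1$, but its noise has scale $\tau/P$. When all types are $(1,2\tau)$, it discards all $n$ bits, although $H\le\max(1,2\tau/P)$. This gives the first row below.

| Mechanisms (success probability $2/3$) | Worst-case error divided by $H$ |
|---|---|
| Theorem B, any threshold | $\Omega(\sqrt n)$ |
| Best with observed payments in $[0,P]$ | $\Theta(\log\log n)$ |
| Best with hidden payments, or with the cap in expectation | $\Theta(1)$ |

The constants in Theorems 2 and 3 are very large, and I have not optimized them. I do not determine the best ratio when observed, nonnegative payments are subject only to a hard cap on their total.

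**Credit for techniques.** The observation that privacy-indifferent players cap all payments is from [NVX], as is the hybrid argument in Theorem 4(1). Theorem 1 uses the Margulis–Russo derivative formula. Testing geometric levels against noisy thresholds, as in Theorem 3, is a familiar device [LR, C+]. The payments in Theorem 2 are modeled on Myerson's formula [M]. Huang and Kannan [HK] distinguish public from private payments in another setting. The main new ingredients are the selection rule of §5 and the growth argument of §7.

## 3. Proof of Theorem 1

Assume Condition($p$) and $d<\infty$. A player of type $(b,0)$ can obtain $\mathrm{Pay}_i(b,v)$ for any $v$ without changing her loss. So (c) gives $\sup_t\mathrm{Pay}_i(t)<\infty$, and then (b) gives $\sup_t\mathrm{Loss}_i(t)<\infty$.

By (a), there is a $V$ such that $\Delta(Q_i(t),Q_i(t'))<\delta$ on every edge of $\Gamma_V$. Hence $\Delta(Q_i(t_0),Q_i(t_1))<d\delta$ for all $t_0\in T_0$ and $t_1\in T_1$. Averaging over $t_0$ and $t_1$ gives, for every event $E$,
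$$\big|\Pr\nolimits_p[S\in E\mid b_i=1]-\Pr\nolimits_p[S\in E\mid b_i=0]\big|<d\delta. \tag{1}$$

**Part 1.** The function $F(p)=\Pr_p[S\in E]$ is a polynomial. Its derivative is the sum over $i$ of the signed differences in (1). So $|F(1)-F(0)|<nd\delta$. Choose $E$ to attain the total variation distance.

**Part 2.** For a nontrivial mechanism the distance in part 1 is at least $1/3$, so $3nd\delta>1$.

Conversely, suppose $3nd\delta>1$, allowing $d=\infty$. Choose an integer $k\le d$ with $3nk\delta>1$, and a $V$ with $\mathrm{dist}_{\Gamma_V}((0,0),(1,0))\ge k$. Put
$$f(t)=\min\{1,\ \mathrm{dist}_{\Gamma_V}((0,0),t)/k\}.$$
Output $n$ with probability $\frac13+\frac1{3n}\sum_i f(t_i)$, and output $0$ otherwise. Pay everyone $V$. This mechanism is nontrivial.

Let a player's loss, whatever she reports, be $v_i$ if some neighbor of her type moves the law of $S$ by at least $\delta$, and $0$ otherwise. Along an edge of $\Gamma_V$ the law moves by at most $1/(3nk)<\delta$. So all losses are at most $V$. The mechanism is therefore exactly IR and truthful on every profile, and (a)–(c) hold. For unrestricted neighbors, this example also meets every hypothesis of Theorem A except the bound on $\delta$.

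**Part 3.** Put $Y=n^{-1/2}\sum_i(2b_i-1)$ and $U=\mathbb E[Y\mid S]$. The quantity $\mathbb E\big|\mathbb E[2b_i-1\mid S]\big|$ equals the distance between the laws of $S$ given $b_i=1$ and given $b_i=0$. So (1) gives $\mathbb E|U|\le d\delta\sqrt n$.

Jensen's inequality gives $\mathbb EU^4\le\mathbb EY^4\le3$. By Hölder's inequality,
$$\mathbb EU^2\le(\mathbb E|U|)^{2/3}(\mathbb EU^4)^{1/3}\le(3d^2\delta^2n)^{1/3}.$$
Finally, $\mathbb E(S-N)^2\ge\mathbb E\,\mathrm{Var}(N\mid S)=\frac n4(1-\mathbb EU^2)$. ∎

**Sharpness of part 3.** If $S=N$, every distance $\Delta(Q_i(t),Q_i(t'))$ is at most the largest atom of $\mathrm{Bin}(n-1,1/2)$, which is $O(1/\sqrt n)$. For larger $\delta$, Condition($1/2$) holds with zero losses and payments.

**Theorem A is a special case.** Take $\mathrm{Nb}(t)=T$ and $T_b=\{(b,0)\}$. The hypotheses of Theorem A give (b) and (c) by averaging. If the averaged distance in (a) is at least $\delta$, then by convexity so is the distance for some fixed $b_{-i}$. There are finitely many $b_{-i}$, each has positive probability, and losses are nonnegative. This gives (a).

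## 4. The framework for Theorems 2 and 3

Put $K=2e^{50}$, and define
$$\sigma_0=\lceil 600K\tau_0/P\rceil,\qquad \sigma_j=8^j\sigma_0,\qquad \tau_j=8^j\tau_0 .$$
Then $P\sigma_j\ge600K\tau_j$ and $\sigma_j=O(\tau_j/P)$. Let $m\ge0$ be least with $\sigma_m\ge n$.

The *level* of a valuation $v$ is the least $j\le m$ with $v\le\tau_j$, or $m+1$ if there is none. Let $c=(c_0,\dots,c_m)$ count the 1-players reporting each level, and let $h_j=h(\tau_j)$. Write $e_k$ for the $k$th unit vector and $s(z)=1/(1+e^{-z})$. Both $\ln s$ and $\ln(1-s)$ are 1-Lipschitz.

Both mechanisms have the following form.

1. Each level $j\in\{1,\dots,m\}$ *fires* independently with some probability $r_j(c)$. Let $J$ be the highest level that fires, or $0$ if none does.
2. Publish $S=c_0+\dots+c_J-W+Z$. Here $W$ is uniform on $\{0,\dots,\sigma_J-1\}$, and $Z$ is independent geometric noise.

### Accuracy

We have $N-S=D-Z$, where $D=h_J+W\ge0$. For every $\ell\le m$,
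$$D\le h_\ell\quad\text{if }J>\ell\text{ and }c_J\ge\sigma_J;\qquad D\le h_\ell+\sigma_\ell+\sum_{J<l\le\ell}c_l\quad\text{if }J\le\ell. \tag{2}$$

It suffices to prove our bounds at the thresholds $\tau_\ell$. Indeed, for $\tau\in[\tau_0,\tau_m]$, the least $\ell$ with $\tau_\ell\ge\tau$ has $h_\ell\le h(\tau)$ and $\tau_\ell\le8\tau$. For $\tau>\tau_m$, both $n$ and $D$ are at most $2\sigma_m=O(\tau/P)$.

### Incentives

Fix a player $i$ and the other reports. Let $R_j$ be the law of the view, and $p_j$ her expected payment, when she is a 1-player reporting level $j$. Put $R=R_{m+1}$ and $a_j=\Delta(R_j,R)$.

**Lemma 5.** *Suppose the following hold for some $g\in\{0,\dots,m\}$.*

1. *As a 0-player, whatever she reports, she induces the law $R$ and receives a fixed expected payment of at least $p_0$.*
2. *$e^{-25}R\le R_j\le e^{25}R$ pointwise, for all $j$.*
3. *$R_0=\dots=R_g$ and $p_0=\dots=p_g$.*
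4. *$p_{m+1}\ge0$, and $p_j-p_{j+1}\ge P\sigma_ja_j/300$ for $g\le j\le m$.*

*Then, for every admissible loss, IR holds for her and she cannot gain by overbidding. Truthful reporting is optimal if she is a 0-player or has level at most $g$.*

**Proof.** Use $|\ln(x/y)|\le|x-y|/\min(x,y)$ and assumption 2. For all $j$ and $k$,
$$\mathbb E_{R_k}|\ln(R_j/R)|\le e^{50}\sum_o|R_j(o)-R(o)|=Ka_j. \tag{3}$$
Assumption 4 gives $p_j-p_{j+1}\ge2K\tau_ja_j$ for $g\le j\le m$.

Consider a 1-player of true level $j\le m$, and put $j'=\max(j,g)$. All types related to hers induce $R$. By (A1) and (3), her expected loss under any report has absolute value at most $K\tau_{j'}a_{j'}$. Her truthful payment $p_{j'}$ covers this.

Reporting a level above $j'$ costs her at least $2K\tau_{j'}a_{j'}$ in payment, so it cannot help. By (A2), any other overbid leaves her utility unchanged. If $j\le g$, so does any underbid.

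A 1-player of level $m+1$ has zero loss, and overbidding changes nothing for her.

A 0-player's report affects neither her payment nor, by (A2), her loss. If her valuation has level $j$, then her related types have levels at least $j$. Bounding the supremum in (A1) by a sum shows that her loss is at most $\sum_{k=\max(j,g)}^mK\tau_ka_k\le p_0$. ∎

## 5. Proof of Theorem 2

To apply Lemma 5 within the budget, we need $\sum_j\sigma_ja_j=O(1)$ on every profile. Testing each $c_j$ against a fixed multiple of $\sigma_j$ does not achieve this, because all levels may be borderline at once. We instead test each level against a threshold set by the levels above it. The weighted sensitivities of the borderline tests then form a geometric series.

### 5.1 The thresholds

For a real vector $c\ge0$, define
$$L_m=\sigma_m,\qquad L_{j-1}=\tfrac18\ln\big(e^{L_j}+e^{c_j}\big).$$
Thus $L_j$ is a nondecreasing function of $c_{j+1},\dots,c_m$ alone, and
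$$\max(L_j,c_j)\le 8L_{j-1}\le\max(L_j,c_j)+1. \tag{4}$$
Downward induction gives
$$3\le\sigma_j\le L_j\le\sigma_j+1+\tfrac18\sum_{l>j}c_l. \tag{5}$$
If $c_l\le6L_l$, then (4) gives $L_{l-1}\le\frac78L_l$. Summing a geometric series,
$$c_l\le6L_l\ \text{ for all } j<l\le\ell\quad\Longrightarrow\quad\sum_{j<l\le\ell}c_l\le48L_\ell. \tag{6}$$

For $k>j$, the chain rule gives
$$\frac{\partial L_j}{\partial c_k}=8^{j-k}w_{jk},\qquad w_{jk}=s(c_k-L_k)\prod_{j<l<k}\big(1-s(c_l-L_l)\big),\qquad\sum_{k>j}w_{jk}\le1. \tag{7}$$
On the segment from $c$ to $c+e_k$, the value $L_k$ is constant, and each $L_l$ with $l<k$ moves by at most $8^{l-k}$. So $w_{jk}$ grows by a factor of at most $e^{8/7}<4$. Hence
$$\sum_{k>j}\sigma_k\big(L_j(c+e_k)-L_j(c)\big)\le4\sigma_j. \tag{8}$$

### 5.2 The firing probabilities

Let $\varphi(z)=\ln(1+e^z)$. For $x\ge0$ and $L\ge3$, put
$$X=\big(\varphi(x-3L)-\varphi(-L)\big)_+,\qquad Y=\big(\varphi(4L-x)-\varphi(-L)\big)_+,\qquad\psi(x,L)=\frac X{X+Y}.$$
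Since $\varphi(z)\ge z$, we have $X+Y\ge L-2e^{-L}\ge L/2\ge1$. The function $\psi$ is continuous. It equals $0$ exactly when $x\le2L$, equals $1$ exactly when $x\ge5L$, and is smooth in between.

In the middle region, let $\partial$ be either partial derivative. Since $\varphi'\le\min(1,\varphi)$ and $\varphi(-L)\le e^{-L}$, we have $|\partial X|\le5\min(1,X+e^{-L})$, and likewise for $Y$. Substituting in $\partial\psi=(Y\partial X-X\partial Y)/(X+Y)^2$ gives
$$|\partial\psi|\le10\min\big\{1/L,\ \psi(1-\psi)+e^{-L}\big\}. \tag{9}$$

**The mechanism uses $r_j(c)=\psi(c_j,L_j(c))$ and $Z\sim\mathrm{Geom}(1/50)$.** For an integer vector $c\ge0$, let $Q(c)$ be the law of $S$, and put $\alpha_k(c)=\Delta(Q(c+e_k),Q(c))$.

**Lemma 6.** *For every $c$, $\sum_{k=0}^m\sigma_k\alpha_k(c)\le127$.*

**Proof.** Pass from $c$ to $c+e_k$ by first changing the counts in the formula for $S$, and then changing the firing probabilities. Given $J$, a unit shift moves the law of $W$ by $1/\sigma_J$. So
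$$\alpha_k(c)\le\mathbb E_c\frac{\mathbf 1[J\ge k]}{\sigma_J}+\sum_{j\ge1}|r_j(c+e_k)-r_j(c)|.$$
The first terms, weighted by $\sigma_k$, sum to at most $8/7$.

For fixed $j$, (8) and (9) give
$$\sum_k\sigma_k|r_j(c+e_k)-r_j(c)|\le\frac{10}{L_j}(\sigma_j+4\sigma_j)=\frac{50\sigma_j}{L_j}.$$
The left side is zero unless $c_j>2L_j-1$. Call such a level *active*.

By (4), the ratio $L_j/\sigma_j$ equals 1 at $j=m$ and never decreases as $j$ decreases. At an active level,
$$\frac{L_{j-1}}{\sigma_{j-1}}\ge \frac{c_j}{\sigma_j}\ge\frac53\cdot\frac{L_j}{\sigma_j}.$$
Therefore $\sum_{j\text{ active}}\sigma_j/L_j\le5/2$. The total is at most $125+8/7$. ∎

Admissible losses involve likelihood ratios, so we also need a pointwise bound.

**Lemma 7.** *For all $c$ and $k$, $e^{-23}Q(c)\le Q(c+e_k)\le e^{23}Q(c)$ pointwise.*

**Proof.** Let $A_j$ be the law of $S$ given $J=j$, at the counts $c$. Keep these laws fixed, and evaluate $r_j$ and $L_j$ at $c+ue_k$ for $u\in[0,1]$. The resulting mixture is $M_m$, where
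$$M_0=A_0,\qquad M_j=r_jA_j+(1-r_j)M_{j-1}.$$

A dot denotes the derivative in $u$. The $r_j$ are Lipschitz in $u$. We have $\dot r_j=0$ for $j>k$, and also for almost every $u$ at which $r_j\in\{0,1\}$. In the remaining case, $j\le k$ and $0<r_j<1$. Then (7) and (9) give
$$|\dot r_j|\le10\cdot8^{j-k}\big(r_j(1-r_j)+e^{-L_j}\big).$$

In this case, suppose $A_l$ has positive weight in $M_{j-1}$. Then $r_{l+1},\dots,r_j$ are all less than 1, so (6) gives $c_{l+1}+\dots+c_j\le48L_j$. The values of $S-Z$ under $A_l$ and under $A_j$ therefore differ by at most $48L_j+\sigma_j\le49L_j$. Since $Z\sim\mathrm{Geom}(1/50)$, it follows that
$$e^{-L_j}\le A_j/M_{j-1}\le e^{L_j}.$$

Consequently, both $r_j(1-r_j)\max(A_j,M_{j-1})$ and $e^{-L_j}\max(A_j,M_{j-1})$ are at most $M_j$. So $|\dot r_j|\,|A_j-M_{j-1}|\le20\cdot8^{j-k}M_j$. In all cases, for almost every $u$,
$$\frac{|\dot M_j|}{M_j}\le20\cdot8^{j-k}\,\mathbf 1[j\le k]+\frac{|\dot M_{j-1}|}{M_{j-1}}.$$

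Thus $\ln M_m$ changes by at most $160/7$ as $u$ goes from 0 to 1. Updating the laws $A_j$ then shifts each of them by at most one, which adds at most $1/50$. The sum is less than 23. ∎

### 5.3 Payments and soundness

Call a level $j\ge1$ *saturated* in $c$ if $c_j\ge5L_j(c)+2$. Let $g(c)$ be the highest saturated level, or $0$ if there is none. Put
$$q_k(c)=\frac{\sigma_k}{300}\Big(\alpha_k(c)+\frac1{\sigma_m}\Big).$$
Lemma 6 gives $\sum_kq_k(c)\le1/2$.

Let $c^{-i}$ be the counts without player $i$. For a 0-player, set $u_i=3/4$. For a 1-player reporting level $j$, set
$$u_i=\frac14+\sum_{k=\max(j,\,g(c^{-i}))}^mq_k(c^{-i})\ \in\ [1/4,\,3/4].$$

If the observer sees only $S$, pay $Pu_i$ to each player $i$. Otherwise, hold a lottery, independent of $S$, with at most one winner. Player $i$ wins with probability $u_i/(n\sigma_m)$, and the prize is $n\sigma_mP$. In both cases her expected payment is $Pu_i$.

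Fix $i$, and put $y=c^{-i}$ and $g=g(y)$. We verify the assumptions of Lemma 5.

**Assumption 1** is immediate.

**Assumption 2.** Changing $i$'s type changes each probability in the law of $p_{-i}$ by a factor of at most 3. Combine this with Lemma 7 and $23+\ln3<25$.

**Assumption 4.** The lottery has a winner with probability at most $1/\sigma_m$. So $a_j\le\alpha_j(y)+1/\sigma_m$. For $g\le j\le m$, this gives $p_j-p_{j+1}=Pq_j(y)\ge P\sigma_ja_j/300$.

**Assumption 3.** Clearly $p_0=\dots=p_g$. Assume $g\ge1$, and let $i$'s reported level $j$ vary over $0,\dots,g$. We use the following fact, which is immediate from the definition of $S$.

> $(*)$ Among vectors $c$ with $r_g(c)=1$, the law $Q(c)$ depends only on $c_0+\dots+c_g$ and on $c_{g+1},\dots,c_m$.

By $(*)$, the law $Q(y+e_j)$ of $S$ does not depend on $j$. It remains to show the same for $u_{i'}$, for each $i'\ne i$. Only a 1-player $i'$ reporting a level $j'\le m$ needs an argument.

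Put $y'=y+e_j-e_{j'}$, the counts without $i'$. Then $L_g(y')\le L_g(y)$ and $y'_g\ge y_g-\mathbf 1[j'=g]$. So either $j'=g$, or $g$ is saturated in $y'$. Whether a level above $g$ is saturated in $y'$ does not depend on $j$. Hence $\max(j',g(y'))$ is at least $g$ and does not depend on $j$.

For $k\ge g$, we have $y'_g\ge5L_g(y)+1$ and $L_g(y'+e_k)\le L_g(y)+1/8$. So $r_g=1$ at both $y'$ and $y'+e_k$. By $(*)$, $q_k(y')$ does not depend on $j$. Therefore neither does $u_{i'}$.

Lemma 5 now shows that the mechanism is sound.

### 5.4 Accuracy and truthfulness

With probability one, $c_l<5L_l$ for all $l>J$, and $c_J>2L_J\ge\sigma_J$ if $J\ge1$. So (2), (5) and (6) give
$$D\le h_\ell+\sigma_\ell+48L_\ell\le7h_\ell+49\sigma_\ell+48\qquad\text{for every }\ell\le m.$$
Hence $D=O(H)$. For $\ell=0$, (2) gives the sharper bound $D\le h_0+\sigma_0$. The tail bound for $Z$ completes part 1.

For part 2, let $c$ be the true counts. Let $\bar g\ge1$ be the highest level with $c_{\bar g}\ge5L_{\bar g}+3$, or $\bar g=0$ if there is none. Every 1-player $i$ of level at most $\bar g$ has $g(c^{-i})\ge\bar g$. By Lemma 5, truthful reporting is optimal for her, as it is for all 0-players.

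This leaves $h_{\bar g}$ players. Every level $l$ with $\bar g<l\le m$ has $c_l\le6L_l$. So (6) gives $h_{\bar g}\le h_\ell+48L_\ell$ for every $\ell\le m$, and hence $h_{\bar g}=O(H)$. ∎

## 6. Proof of Theorem 3

Use the framework of §4 with
$$\theta_j=1+\ln(4j^2/\beta),\qquad r_j=s(c_j/\sigma_j-\theta_j),\qquad Z\sim\mathrm{Geom}(1/\sigma_0).$$
Pay each 0-player $P$. Pay a 1-player reporting level $j$ the amount $P(1-2^{j-J-1})_+$.

**Privacy.** Given the other reports, the view is a fixed function of $(J,S)$. Adding a player at level $j$ changes $r_j$ and $1-r_j$ by factors of at most $e^{1/\sigma_j}$. Given $J$, it shifts $S$ by at most one. So $|\ln(R_j/R)|\le2/\sigma_0$. This gives differential privacy with parameter $4/\sigma_0\le P/(2\tau_0)$.

**Soundness.** We apply Lemma 5 with $g=0$. Only assumption 4 remains to be checked.

Let $\pi$ be the law of $J$ without player $i$. Adding her at a level $1\le j\le m$ moves some mass $\nu_j$ from $\{J<j\}$ to $\{J=j\}$, where
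$$0\le\nu_j\le(e^{1/\sigma_j}-1)\pi_j\le2\pi_j/\sigma_j.$$
Put $\nu_0=\nu_{m+1}=0$. Then
$$a_j\le\nu_j+\sum_{l\ge j}\frac{\pi_l}{\sigma_l}\le3\sum_{l\ge j}\frac{\pi_l}{\sigma_l},\qquad \frac{p_j}P=\sum_{l\ge j}\pi_l(1-2^{j-l-1})+\frac{\nu_j}2.$$
For $j<m$ we have $\nu_{j+1}/2\le\pi_{j+1}/8$. Therefore, for all $j\le m$,
$$\frac{p_j-p_{j+1}}P\ge\sum_{l\ge j}\pi_l2^{j-l-1}-\frac{\nu_{j+1}}2\ge\frac14\sum_{l\ge j}\pi_l2^{j-l}\ge\frac{\sigma_ja_j}{12}.$$

**Accuracy.** Say that level $j$ *errs* if it fires although $c_j<\sigma_j$, or fails to fire although $c_j>2\theta_j\sigma_j$. This has probability at most $\beta/(4j^2)$. So with probability at least $1-\beta$, no level errs and $|Z|\le\sigma_0\ln(4/\beta)$. On this event, (2) gives, for all $\ell\le m$,
$$D\le h_\ell+\sigma_\ell+\sum_{l=1}^{\ell}2\theta_l\sigma_l=h_\ell+O\Big(\sigma_\ell\ln\frac{\ell+2}\beta\Big).$$
Since $\ell=\log_8(\tau_\ell/\tau_0)$, the theorem follows. ∎

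## 7. Proof of Theorem 4

Rescale money so that $P=1$. Fix a player $i$ and the other reports $y$. Let $p_i(v;y)$ be her expected payment for the reported type $(1,v)$, and put
$$a_i(v;y)=\Delta(R_{(1,v)},R_{(0,0)}).$$

We need only one loss function. For a true type $(1,v)$ and a report $v'$ with $R_{(1,v')}=R_{(1,v)}$, let
$$\lambda=v\,\big(1-R_{(0,0)}(o)/R_{(1,v)}(o)\big)_+$$
on the support of $R_{(1,v)}$. In all other cases let $\lambda=0$. This loss is admissible, because $(0,0)\sim(1,v)$ and $(1-1/x)_+\le|\ln x|$.

The expected loss under truthful reporting is $v\,a_i(v;y)$. So IR gives
$$v\,a_i(v;y)\le1. \tag{10}$$

### Part 1

Write $H=H(x)$. Taking $\tau=H/2$ in the definition of $H$ shows that $h(H/2)\ge H/2$. Replace $k=\lfloor H/8\rfloor$ of these players by $(0,0)$, one at a time. This cannot increase $H$.

By (10), the law of $S$ moves by at most $2k/H\le1/4$ in total, while $N$ drops by $k$. The two events "the error is less than $k/2$" correspond to disjoint sets of outputs. So their probabilities sum to at most $5/4$, and one of them is at most $5/8$. Finally, $k/2\ge H/32$.

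### Part 2

The idea is as follows. A player's influence must be paid for by a drop in her payment schedule. When everyone else has type $(0,0)$, there is a scale of valuations at which this drop is small. Because payments are observed, the drop can grow only at a rate proportional to itself as players of that scale arrive.

**Step 1: influence is bounded by the payment drop.** We claim that, for $0<v<v'$,
$$v\,a_i(v;y)\le p_i(v;y)-p_i(v';y)+v/v'. \tag{11}$$
If $R_{(1,v')}\ne R_{(1,v)}$, then the overbid $v'$ has zero loss. Since it is not profitable, (11) follows. Otherwise the two reports have equal losses, so $p_i(v;y)\ge p_i(v';y)$. In that case (10) also gives $a_i(v;y)=a_i(v';y)\le1/v'$, and (11) follows again.

**Step 2: choosing a scale.** Let $n$ be large and put $\kappa=\lfloor\sqrt{\ln n}\rfloor\ge2$. Let $\mathbf 0$ denote the profile in which every type is $(0,0)$. The sum of $p_i(V;\mathbf 0)-p_i(\kappa V;\mathbf 0)$ over $V\in\{\kappa,\kappa^2,\dots,\kappa^\kappa\}$ telescopes to at most 1. Fix such a $V$ for which the average of this difference over $i$ is at most $1/\kappa$. Define
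$$G_i(y)=p_i(V;y)-p_i(\kappa V;y)+2/\kappa.$$
By (11),
$$G_i(y)\ge V a_i(V;y)+1/\kappa. \tag{12}$$

Identify a set $A$ of players with the profile in which its members have type $(1,V)$ and the others have type $(0,0)$. Let $f(z)$ be the average of $G_i(A)$ over all $|A|=z$ and $i\notin A$. Then $f(0)\le3/\kappa$.

**Step 3: the drop grows slowly.** Take distinct players $i,k\notin A$. Let $A^*$ be the profile $A$ with player $i$ changed to type $(1,\kappa V)$.

The payment to $i$ lies in $[0,1]$ and is part of the view of $k$'s observer. So changing $k$ from $(0,0)$ to $(1,V)$ changes its expectation by at most $a_k(V;\cdot)$. Apply this to both payments in $G_i$, and then use (12):
$$G_i(A\cup\{k\})-G_i(A)\le\frac{G_k(A\cup\{i\})+G_k(A^*)}V.$$

Likewise, the payment to $k$ is part of the view of $i$'s observer. By (10), changing $i$ from $(0,0)$ to $(1,\kappa V)$ changes its expectation by at most $1/(\kappa V)$. Since $V\ge2$ and $G_k(A)\ge1/\kappa$,
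$$G_k(A^*)\le G_k(A)+\frac2{\kappa V}\le2G_k(A).$$

Averaging over $A$, $i$ and $k$ gives $f(z+1)-f(z)\le\big(f(z+1)+2f(z)\big)/V$ for $z\le n-2$. Thus
$$f(z+1)\le\frac{1+2/V}{1-1/V}\,f(z)\le e^{4/V}f(z),\qquad\text{and so}\qquad f(z)\le\frac3\kappa\, e^{4z/V}.$$

**Step 4: conclusion.** Put $z^*=\lfloor(V/8)\ln\kappa\rfloor$. Since $V\le\kappa^\kappa$, we have $z^*\le n$ for large $n$. Starting from $\mathbf 0$, change $z^*$ randomly chosen players to $(1,V)$, one at a time. By (12), the expected total movement of the law of $S$ is at most
$$\sum_{z<z^*}\frac{f(z)}V\le\frac{3\ln\kappa}{8\sqrt\kappa}<\frac13 .$$
So for some $A$ with $|A|=z^*$, the laws of $S$ on $\mathbf 0$ and on $A$ are at distance less than $1/3$.

We have $H(\mathbf 0)=1$ and $H(A)\le V$. Hence the first law gives probability at least $2/3$ to $[-\rho,\rho]$, and the second gives probability at least $2/3$ to $[z^*-\rho V,\ z^*+\rho V]$. These intervals must therefore meet, and
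$$\rho\ge\frac{z^*}{V+1}=\Omega(\ln\kappa)=\Omega(\log\log n).\qquad∎$$
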